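\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}[lem]{Claim}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
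\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{Abhyankar's Affine Arithmetic Conjecture for the Classical Groups of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every prime power $r$ there is a constant $c(r)$ with the following property. Let $p\nmid r$ be a prime, $q$ any power of $p$, and $S$ a simple linear, unitary, symplectic or orthogonal group over $\F_r$ of dimension $n\ge c(r)\,\ord_p(r)$. Then every finite extension of a cyclic group by $S$ is the Galois group of an extension of $\F_q(T)$ ramified only over $\infty$. This extends the theorem of Entin and Pirani on $A_n$ and $S_n$ to the classical groups in cross characteristic. The range of $n$ is optimal up to the value of $c(r)$.
\end{abstract}

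\maketitle

\section{Introduction}

Let $p$ be a prime and $q$ a power of $p$. Write $p(G)$ for the subgroup of a finite group $G$ generated by its elements of $p$-power order, and call $G$ \emph{quasi-$p$} if $G=p(G)$. Abhyankar conjectured \cite{Abh57}, and Raynaud proved \cite{Ray94}, that the Galois groups of connected \'etale covers of the affine line over $\Fb_q$ are precisely the quasi-$p$ groups. The proof gives no control over the field of definition. Over $\F_q$ itself the constant field contributes a cyclic quotient, and Abhyankar predicted that nothing else changes \cite[\S16]{Abh01}.

\begin{conj}[Abhyankar's Arithmetic Conjecture for the affine line]\label{aac}
If $G/p(G)$ is cyclic, then $G\cong\Gal(E/\F_q(T))$ for some Galois extension $E/\F_q(T)$ unramified outside $\infty$.
\end{conj}

The conjecture is surveyed in \cite[\S5]{HOPS}. For $q=2$ it implies that every nonabelian finite simple group is a Galois group over $\F_2(T)$. Most of the known nonsolvable cases are of two kinds. The first consists of groups of Lie type in the same characteristic $p$, which come from Abhyankar's explicit equations (see \cite{Abh01}) or from the Lang isogeny \cite{Nor94}. The second consists of symmetric and alternating groups. Following Abhyankar \cite{Abh92} and Bary-Soroker, Entin and Fehm \cite{BEF}, Entin and Pirani \cite[Theorem 1]{EP} proved the conjecture for $A_n$ and $S_n$ whenever $n\ge p>2$.

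Much less is known for groups of Lie type in a characteristic $\ell\ne p$. The closest results we know of are those of Gabber \cite[Chapter 12]{Kat88} and Perret-Gentil \cite{PG} on Kloosterman sheaves modulo $\ell$. Under some congruence conditions they yield $\SL_n$ ($n$ odd) and $\Sp_n$ over the particular field $\F_\ell(\zeta_p)$, when $\ell$ is large in terms of $n$.

We treat all classical types, over every finite field of characteristic different from $p$. By a \emph{classical group of dimension $n$ over $\F_r$} we mean one of
$$\SL_n(r),\quad \SU_n(r),\quad \Sp_n(r),\quad \Omega^\pm_n(r),\quad \Omega_n(r)\ (nr\text{ odd}),$$
or a quotient of one of these by a central subgroup. Let $\ord_p(r)$ be the order of $r$ modulo $p$.

\begin{thm}\label{thm:main}
There are constants $c(r)$, one for each prime power $r$, with the following property. Let $q$ be a power of any prime $p$, and let $S$ be one of the following.
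\begin{enumerate}
\item[(i)] A classical group of dimension $n\ge c(r)\,\ord_p(r)$ over $\F_r$, where $p\nmid r$.
\item[(ii)] A direct product of simple groups, each of which is either as in \textup{(i)}, with $r$ allowed to vary, or is $A_n$ with $n\ge\max(p,7)$ and $p>2$.
\end{enumerate}
Then Conjecture \ref{aac} holds over $\F_q$ for every finite group $G$ such that $S\trianglelefteq G$ and $G/S$ is cyclic. Moreover $E$ can be chosen with $\Gal(E\Fb_q/\Fb_q(T))=S$.
\end{thm}

Thus for given $p$ and $r$ with $p\nmid r$, all but finitely many simple groups of Lie type over $\F_r$ satisfy the conjecture over every finite field of characteristic $p$. The groups $G$ are related to $S$ as $S_n$ is to $A_n$. They include $\mathrm{GL}_n(r)$, $\mathrm{GU}_n(r)$ and $\mathrm{GSp}_n(r)$, as well as extensions by field and graph automorphisms. The alternating factors in (ii) are supplied by \cite{EP}.

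If $n<\frac12\ord_p(r)$ then $p\nmid|S|$, and no such extension exists. So the range in (i) is optimal up to the value of $c(r)$. For one family the constant is absolute.

\begin{thm}\label{thm:sp}
There is an absolute constant $c$ such that Conjecture \ref{aac} holds for $\Sp_n(\ell)$ and $\mathrm{PSp}_n(\ell)$, for all primes $\ell\neq p$, all even $n\ge c\,\ord_p(\ell)$ and all powers $q$ of $p$.
\end{thm}

In section \ref{sec:real} we reduce Theorem \ref{thm:main} to Proposition \ref{prop:key}, whose proof fills the remaining sections. The starting point is that a classical group of bounded dimension is easy to realize over \emph{some} curve over $\F_q$, with prescribed local behaviour. We push the corresponding sheaf forward to $\Gm$ (section \ref{sec:seed}) and convolve it with a hypergeometric sheaf of large rank. Convolution removes all the singularities in $\Gm$ and leaves tame ramification at $0$. We remove this by a Kummer pullback, following Abhyankar and \cite{EP} (section \ref{sec:conv}). The resulting sheaf on $\A^1$ remembers the coefficient field, the form and a Frobenius element of the original one. This lets us determine both its geometric and its arithmetic monodromy (section \ref{sec:mono}).

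Braid actions and convolution were used to realize classical groups with many tame branch points by V\"olklein \cite{Vol92} and by Dettweiler and Reiter \cite{DR}. Our use of small breaks to rule out induced and tensor structures is in the spirit of Katz \cite{Kat90} and Katz--Tiep \cite{KT}.

\begin{rem}
We do not reach the whole range predicted by Conjecture \ref{aac}. Theorem \ref{thm:main} says nothing about groups of order divisible by $p$ with $n<c(r)\,\ord_p(r)$, and the constant $c(r)$ given by the proof is very large.
\end{rem}

\begin{rem}
The proofs depend on the classification of finite simple groups through a theorem of Guralnick and Saxl (Proposition \ref{prop:gs}).
\end{rem}

\subsection{Application to the minimal ramification problem}

Bary-Soroker, Entin and Fehm \cite[Conjecture 1.4]{BEF} conjecture that the least number of ramified primes in a geometric $G$-extension of $\F_q(T)$, for $G\neq1$, is $\max\{d((G/p(G))^{\rm ab}),1\}$. Here $d$ denotes the minimal number of generators. For products of symmetric and alternating groups of degrees at least $p>2$ this is \cite[Theorem 2]{EP}. We add the following cases.

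\begin{thm}\label{thm:minram}
Every nontrivial group $S$ as in Theorem \ref{thm:main} is the Galois group of a geometric extension of $\F_q(T)$ with exactly one ramified prime. In particular \cite[Conjecture 1.4]{BEF} holds for $S$.
\end{thm}

\section{Twisted $L(q)$-realizations and classical groups}\label{sec:real}

From now on $r$ is a power of a prime $\ell\ne p$. Put $\pi=\pi_1(\A^1_{\F_q})$ and $\bar\pi=\pi_1(\A^1_{\Fb_q})$. An element of a Galois or fundamental group has \emph{degree one} if it acts on $\Fb_q$ by $x\mapsto x^q$. In \cite{EP} the finite quotients of $\pi$ are called $L(q)$-realizable. We need a version of this notion which records the action of Frobenius.

\begin{definition}
Let $S$ be a finite group and $\alpha\in\Aut(S)$. The pair $(S,\alpha)$ is \emph{$L(q)$-realizable} if there are a continuous surjection $\rho:\bar\pi\to S$ and an element $\varphi\in\pi$ of degree one such that $\rho(\varphi x\varphi^{-1})=\alpha(\rho(x))$ for all $x\in\bar\pi$.
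\end{definition}

\begin{lem}\label{lem:cyclic}
Let $S\trianglelefteq G$ with $G/S$ cyclic. In each of the following cases there is a surjection $\pi\to G$ mapping $\bar\pi$ onto $S$.
\begin{enumerate}
\item[(i)] $(S,\alpha)$ is $L(q)$-realizable for all $\alpha$.
\item[(ii)] $S$ is a product of nonabelian simple groups $S_i$, and $(S_i,\beta)$ is $L(q^f)$-realizable for all $i$, $\beta$ and $f\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\in G$ generate $G/S$ and let $\alpha$ be conjugation by $g$.

{\bf (i).} We have $\pi=\bar\pi\rtimes\varphi^{\widehat\Z}$. Extend $\rho$ by $\varphi\mapsto g$.

{\bf (ii).} Suppose first that $\alpha$ permutes the factors transitively. We may then write $S=S_1^f$ and $\alpha(x_1,\dots,x_f)=(\beta(x_f),x_1,\dots,x_{f-1})$. Take a connected \'etale $S_1$-cover $Y\to\A^1_{\Fb_q}$ with an automorphism $\varphi$ which lies over the $q^f$-Frobenius and induces $\beta$. The product of the first $f$ Frobenius conjugates of $Y$ is a connected $S$-cover of $\A^f_{\Fb_q}$. The cyclic shift of its factors, twisted by $\varphi$, induces $\alpha$. It lies over the Frobenius of the Weil restriction of $\A^1_{\F_{q^f}}$, which is $\A^f_{\F_q}$. In general we take the product over the orbits of $\alpha$. As in (i) we obtain a surjection $\pi_1(\A^m_{\F_q})\to G$, for some $m$, with geometric image $S$.

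By Chebotarev's theorem there are closed points of $\A^m$, of distinct degrees, whose Frobenius classes exhaust the conjugacy classes of $G$. By the Chinese remainder theorem some map $\A^1\to\A^m$ sends closed points of the same degrees to them. The image of $\pi\to G$ then meets every conjugacy class, so it is $G$. The image of $\bar\pi$ lies in $S$ and contains $[G,G]=S$.
\end{proof}

To handle all classical groups at once we work over a ring $K$ with involution, in one of five cases.
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
case & $K$ & involution & form $B$ & group\\ \hline
L & $\F_r\times\F_r$ & swap & hermitian & $\SL_n(r)$\\
U & $\F_{r^2}$ & $x\mapsto x^r$ & hermitian & $\SU_n(r)$\\
S & $\F_r$ & trivial & alternating & $\Sp_n(r)$\\
O ($r$ odd) & $\F_r$ & trivial & symmetric & $\Omega_n(r),\ \Omega^\pm_n(r)$\\
O$'$ ($r$ even) & $W_2(\F_r)$ & trivial & symmetric, $B(x,x)\in2K$ & $\Omega_n^\pm(r)$\\ \hline
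\end{tabular}
\end{center}
Here $W_2$ denotes Witt vectors of length two. A \emph{space} is a free $K$-module $V$ of finite rank (its \emph{dimension}) with a perfect form $B$ as in the table. In case O$'$ we equip $V/2V$ with the quadratic form $B(x,x)/2\bmod 2$. In the other cases $V/\ell V=V$. Let $I(V)$ be the isometry group of $V/\ell V$ and $\Omega(V)$ its commutator subgroup. For $\dim V\ge9$ this is the group in the last column.

Let $\sigma\in\Aut(K)$ commute with the involution, and let $\mu\in K^\times$ be fixed by the involution. A \emph{semisimilarity of type $(\sigma,\mu)$} is a $\sigma$-semilinear bijection $F:V\to V$ with $B(Fx,Fy)=\mu\,\sigma(B(x,y))$. In case O$'$ all isometries and semisimilarities of $V/2V$ lift to $V$ by Hensel's lemma, since $B$ is the polarization of a nonsingular quadratic form over $K$.

We use the following standard facts, for which see \cite[Chapters 2 and 4]{KlLi}.
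\begin{enumerate}
\item[(F1)] In cases L, U and S a space is determined by its dimension. In the orthogonal cases $V/\ell V$ is determined by its dimension and a sign if the dimension is even, and by its dimension up to scaling of the form if it is odd. The sign is multiplicative in orthogonal sums and is unchanged by scaling. If $V/\ell V$ has a semisimple isometry without eigenvalues $\pm1$, then the dimension is even and the characteristic polynomial determines the sign.
\item[(F2)] A space has semisimilarities of every type, except that in odd orthogonal dimension they exist exactly when $\mu$ is a square.
\item[(F3)] Let $\dim V\ge9$. Then $\Omega(V)$ is quasisimple, and every automorphism of a central quotient of it is induced by a semisimilarity. If $V$ is an orthogonal summand of $W$, then $I(W)=\Omega(W)I(V)$.
\item[(F4)] A \emph{Lagrangian} of $V/\ell V$ is a free submodule of half the rank on which the forms vanish. If one exists, the sign is $+$. Every isomorphism between Lagrangians of two spaces extends to an isometry. If $\dim V\ge9$, an isometry which preserves a Lagrangian and has determinant $1$ on it lies in $\Omega(V)$.
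\end{enumerate}

\begin{prop}\label{prop:key}
There is a constant $c(r)\ge9$ with the following property. Let $V$ be a space of dimension $n\ge c(r)\,\ord_p(r)$, and let $\alpha\in\Aut(\Omega(V))$ be induced by a semisimilarity. Then $(\Omega(V),\alpha)$ is $L(q)$-realizable.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $S$ is as in (i), then all pairs $(S,\alpha)$ are $L(q)$-realizable for all $q$, by Proposition \ref{prop:key} and (F3). The same holds for $S=A_n$ with $n\ge\max(p,7)$ and $p>2$. Indeed $\Aut(A_n)=S_n$, and \cite[Theorem 1]{EP} gives surjections of $\pi$ onto $A_n$ and onto $S_n$. In both cases the image of $\bar\pi$ is a normal quasi-$p$ subgroup with cyclic quotient, so it is $A_n$. Now apply Lemma \ref{lem:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minram}]
Take $G=S$ in Theorem \ref{thm:main}. The extension is geometric and nontrivial, so it does ramify over $\infty$.
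\end{proof}

\section{Convolution and removing tame ramification}\label{sec:conv}

Put $\Lambda=\Fb_\ell$ and fix a homomorphism $K\to\Lambda$. A subscript $\Lambda$ denotes extension of scalars. Cohomology and irreducibility of sheaves are always meant over $\Fb_q$, and $H^i_c(\cB)$ stands for $H^i_c(\Gm\otimes\Fb_q,\cB)$. For breaks, the integrality of Swan conductors and the Euler--Poincar\'e formula, all valid over $\Lambda$, see \cite[Chapters 1, 2]{Kat88}. We write $\cL_\psi$ for the Artin--Schreier sheaf of a nontrivial character $\psi$ of $\F_p$, and $\cL_\chi$ for the Kummer sheaves, including the constant one. Inversion on $\Gm$ is denoted by $\iota$, and multiplicative convolution with compact supports by $*$.

Let $\gamma$ generate the tame inertia group at $0$. The tame Galois group of $\F_q((x))$ equals the tame fundamental group of $\Gm$ over $\F_q$. Hence a sheaf $\cB$ which is tame at $0$ agrees, on a punctured \'etale neighbourhood of $0$, with a unique tame lisse sheaf $\cB^\circ$ on $\Gm$. Over $\Fb_q$ the element $\gamma$ acts on $\cB^\circ$ as an automorphism of sheaves.

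Fix three distinct primes
$$N_0,N_1,N_2\in\{3,5,7,11,13\}\setminus\{p,\ell\}.$$

\subsection{The hypergeometric sheaf}

We recall \cite[Theorem 8.4.2]{Kat90}. Let $a>b\ge0$, and let $\chi_1,\dots,\chi_a,\eta_1,\dots,\eta_b$ be tame $\Qb_\ell$-characters with $\chi_i\ne\eta_j$ for all $i,j$. The convolution of all the $(\cL_\psi\otimes\cL_{\chi_i})[1]$ and all the $\iota^*(\cL_{\bar\psi}\otimes\cL_{\bar\eta_j})[1]$ is $\cH[1]$, where $\cH$ is lisse of rank $a$ on $\Gm\otimes\Fb_q$. At $0$ the sheaf $\cH$ is tame with characters $\chi_i$. At $\infty$ it is the sum of a tame part with characters $\eta_j$ and a part of rank $a-b$ with all breaks $1/(a-b)$. Its dual is obtained by inverting $\psi$ and all the characters.

Assume that
\begin{equation}\label{eq:ab}
a=(N_1-1)\kappa,\qquad (N_2-1)\mid b,\qquad e:=a-b>0,\qquad \ell^e\equiv1\pmod p.
\end{equation}
Let the $\chi_i$ run through the characters of order $N_1$, each taken $\kappa$ times. Let the $\eta_j$ run through the characters of order $N_2$, each taken equally often.

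\begin{lem}\label{lem:kernel}
There is a lisse sheaf $\cA$ of free $\Z_\ell$-modules on $\Gm$ over $\F_q$ such that $\cA\otimes\Qb_\ell$ is geometrically isomorphic to $\cH$, with the following properties.
\begin{enumerate}
\item[(i)] $\cA_\Lambda$ is irreducible.
\item[(ii)] $\cA$ has a perfect alternating form with values in $\Z_\ell(1)$. The module $H^1_c(\cA)$ is free of rank one, with perfect cup product and trivial Frobenius action.
\item[(iii)] The stalk of $\cA^\circ$ is isomorphic to $\Z_\ell[\gamma]/(1+\gamma+\dots+\gamma^{N_1-1})^\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaf $\cH$ has a lattice over the unramified extension $\mathcal O=\Z_\ell[\zeta_{pN_1N_2}]$. Its reduction has total Swan conductor $1$. If the reduction were reducible over $\Lambda$, one constituent would be tame, hence Kummer, and its character would have order both $N_1$ and $N_2$. This gives (i), and shows that the lattice is unique up to scaling.

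Replacing $\psi(x)$ by $\psi(\lambda x)$, with $\lambda\in\F_p^\times$, translates the first $a$ convolution factors by $\lambda^{-1}$ and the others by $\lambda$. So it translates $\cH$ by $\lambda^{-e}$. Taking $\lambda=\ell$, we see that the lattice has an automorphism which is semilinear for the Frobenius of $\mathcal O$. Its $[\mathcal O:\Z_\ell]$-th power lies in $\Z_\ell^\times$, so it is a norm. After rescaling we get a descent datum, and the lattice descends to a $\Z_\ell$-sheaf $\cA$. Taking $\lambda=-1$ and noting that $e$ is even, we see that $\cA$ has a perfect form, unique up to a scalar. Pullback by the Frobenius of $\Fb_q/\F_q$ only permutes the $\chi_i$ and the $\eta_j$, so it preserves $\cA$ up to isomorphism. Since $\mathrm{GL}_a(\Z_\ell)$ is profinite, $\cA$ descends to $\F_q$.

The inertia groups at $0$ and $\infty$ have no trivial constituent on $\cA_\Lambda$. Hence $H^*_c(\cA)=H^*(\cA)$ is free of rank one, lies in degree one, and has perfect cup product. A perfect form on a line is symmetric, so the form on $\cA$ is alternating. Twist $\cA$ by a constant character so that Frobenius acts trivially on $H^1_c(\cA)$. The form then takes values in $\Z_\ell(1)$, which proves (ii).

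Each eigenspace of $\gamma$ on $\cA^\circ_\Lambda$ injects into some $H^1_c(\cA_\Lambda\otimes\cL_\chi)$, which is one-dimensional. So the stalk is a cyclic $\gamma$-module modulo $\ell$, and (iii) follows from Nakayama's lemma.
\end{proof}

Let $\mathcal R$ be the Grothendieck group of constructible $\Lambda$-complexes on $\Gm\otimes\Fb_q$, modulo the classes of Kummer sheaves. The simple perverse sheaves other than the $\cL_\chi[1]$ form a basis of $\mathcal R$.

\begin{lem}\label{lem:perm}
Convolution with $\cA_\Lambda[1]$ permutes this basis.
\end{lem}

\begin{proof}
Convolution commutes with reduction modulo $\ell$, inversion and Kummer twists. So it suffices to treat convolution with $\cL_\psi[1]$. This is the composite of $\iota^*$, extension by zero to $\A^1$, the Fourier transform, and restriction to $\Gm$. The Fourier transform is a self-equivalence of the category of perverse sheaves on $\A^1$, also with finite coefficients (\cite{KaLa}; see \cite[\S3]{Jut}). It permutes the set consisting of the skyscraper at $0$ and the middle extensions of the $\cL_\chi[1]$. It therefore permutes the remaining simple objects.
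\end{proof}

\subsection{The convolution and its fibre at the origin}

Fix a type $(\sigma,\mu)$. On schemes over $\F_q$ we regard $K$ as the geometrically constant sheaf of rings on which elements of degree one act by $\sigma$. Forms take values in the $K$-module on which they act by $x\mapsto\mu\,\sigma(x)$. Thus a \emph{lisse sheaf of spaces} is an action of the fundamental group on a space, in which the geometric fundamental group acts by isometries and the elements of degree one act by semisimilarities of type $(\sigma,\mu)$.

\begin{definition}
Let $C/\F_q$ be a smooth projective geometrically connected curve and $h:C\to\PP^1$ a finite separable map. Let $j:U\to C$ be a dense open subset, and $\cL$ a lisse sheaf of spaces on $U$ whose inertia groups have order prime to $\ell$. We call $\cM=(h_*j_*\cL)|_{\Gm}$ \emph{admissible} if $\cM_\Lambda$ is generically irreducible of rank $\rk\cM>1$, and $\cM$ is tame at $0$ and $\infty$ with inertia groups of order prime to $2\ell N_1N_2$. We put $s=-\chi_c(\cM_\Lambda)$.
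\end{definition}

The trace map of $h$ gives $\cM$ a form, and $\cM_\Lambda[1]$ is a simple perverse sheaf.

\begin{prop}[convolution followed by removal of tame ramification]\label{prop:conv}
Let $\cM$ be admissible.
\begin{enumerate}
\item[(i)] $\cM[1]*\cA[1]=\cF[1]$, where $\cF$ is a lisse sheaf of free $K$-modules on $\Gm$ of rank $\rk\cM+as$. Its formation commutes with $\otimes_K\Lambda$, and it has a perfect form with the same symmetry as that of $\cM$.
\item[(ii)] For a suitable $m$ prime to $p$, the pullback of $\cF$ under $u\mapsto u^m$ extends to a lisse sheaf on $\A^1_{\F_q}$. Its stalk at $0$, with its form and Frobenius action, is
$$W=W'\perp W'',\qquad W'=H^1_c(\cM\otimes\iota^*\cA^\circ),\qquad W''=H^1_c(\iota^*\cM^\circ\otimes\cA).$$
\item[(iii)] The local monodromy $\gamma$ of $\cF$ acts on $W'$ and $W''$ through its action on $\cA^\circ$ and $\cM^\circ$ respectively. As $\gamma$-modules, $W'_\Lambda$ is isomorphic to $s$ copies of the stalk of $\cA_\Lambda^\circ$, and $W''_\Lambda$ is isomorphic to the stalk of $\cM_\Lambda^\circ$.
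\end{enumerate}
\end{prop}

\begin{proof}
Since $\ell^2K=0$ we may reduce $\cA$ modulo $\ell^2$. Choose $m$ prime to $p$ with $\gamma^m=1$ on $\cM^\circ$ and on $\cA^\circ$. Let $X\subset\PP^1\times\PP^1\times\A^1$ be the closure of the surface $xy=u^m$. It is a proper flat family of curves over the $u$-line. Its fibre at $0$ consists of the lines $y=0$ and $x=0$, which meet in a node. Extend $\cM$ and $\cA$ by zero to $\PP^1$, and let $\cG$ be the direct image to $X$ of the sheaf $\cM(x)\otimes\cA(y)$ on $\{u\ne0\}$.

We claim that $\cG$ is locally acyclic over $\A^1$. On an \'etale neighbourhood of $\{y=0,\,x\ne0\}$ we may replace $\cA$ by $\cA^\circ$. By the choice of $m$ there is a canonical isomorphism over $\F_q$
\begin{equation}\label{eq:ident}
\cA^\circ(u^m/x)\cong\cA^\circ(1/x).
\end{equation}
So on this neighbourhood $\cG$ is the pullback of $\cM\otimes\iota^*\cA^\circ$ under $x$. Similarly, near $\{x=0,\,y\ne0\}$ it is the pullback of $\iota^*\cM^\circ\otimes\cA$ under $y$. At the points with $x,y\ne0$ the factor $\cA(y)$ is locally constant. Thus away from the node $(X,\cG)$ is \'etale locally a constant family, and it is locally acyclic by \cite[Th.\ finitude, 2.16]{Del77}.

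On the geometric Milnor fibre at the node, $\cG$ is, after extending scalars, a successive extension of sheaves $\cL_\chi(x)$ over $\Lambda$. All these $\chi$ are nontrivial, because $N_1$ divides their order. A Kummer cover of the Milnor fibre is again the Milnor fibre of a node, and its deck group acts trivially on its cohomology. Hence each $\cL_\chi(x)$ has no cohomology there. Both the nearby cycles and the stalk of $\cG$ vanish at the node, and the claim follows.

The cohomology groups of the fibres of $(X,\cG)$ therefore form lisse sheaves on $\A^1$. At $u\ne0$ they are $H^*_c(\cM(x)\otimes\cA(u^m/x))$, the stalks of the convolution. At $u=0$ they are
$$H^*_c(\cM\otimes\iota^*\cA^\circ)\oplus H^*_c(\iota^*\cM^\circ\otimes\cA).$$
By admissibility, the inertia groups at $0$ and $\infty$ have no trivial constituent modulo $\ell$ on any of these three coefficient sheaves. So in each case $H^*_c=H^*$ lies in degree one, is free, and commutes with reduction. The Euler--Poincar\'e formula gives the rank.

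Cup product and the relative trace define a form on this lisse sheaf, and at $u=0$ the two summands are orthogonal. The form is perfect by Poincar\'e duality. (For the sheaves involving $\cM$, apply duality on $C$, where $j_*\cL$ is self-dual because its inertia groups have order prime to $\ell$.) The symmetry is reversed once by the form on $\cA$ and once by passing to $H^1$. This proves (i) and (ii).

For $\zeta^m=1$, the automorphism $u\mapsto\zeta u$ is trivial on the special fibre. It changes \eqref{eq:ident} by the monodromy action of $\zeta$ on $\cA^\circ$, and likewise on the other component. This gives the first assertion of (iii). The functor $\cB\mapsto H^1_c(\cM_\Lambda\otimes\iota^*\cB)$ is exact on subquotients of $\cA^\circ_\Lambda$ and multiplies ranks by $s$. The functor $\cB\mapsto H^1_c(\iota^*\cB\otimes\cA_\Lambda)$ is exact on subquotients of $\cM^\circ_\Lambda$ and preserves ranks. Applying them to the kernels of the $(\gamma-\lambda)^i$ determines the Jordan forms.
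\end{proof}

The group $\Theta=\Aut(\Lambda)\times\{\pm1\}$ acts on representations over $\Lambda$ by conjugating the coefficients and dualizing. In view of the forms, applying $\theta\in\Theta$ to $\cM_\Lambda$ and $\cF_\Lambda$ amounts to changing the homomorphism $K\to\Lambda$. Hence
\begin{equation}\label{eq:theta}
\cF_\Lambda^\theta[1]\cong\cM_\Lambda^\theta[1]*\cA_\Lambda[1].
\end{equation}

\begin{lem}\label{lem:irr}
\begin{enumerate}
\item[(i)] $\cF_\Lambda$ is irreducible, and $W$ is a space.
\item[(ii)] If $\cF_\Lambda^\theta\cong\cF_\Lambda$ geometrically, then $\cM_\Lambda^\theta\cong\cM_\Lambda$ geometrically.
\item[(iii)] If $e>2s$, all breaks of $\cF_\Lambda$ at $\infty$ are at most $2/e$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf (i).} By Lemma \ref{lem:perm}, exactly one constituent of $\cF_\Lambda$ is not Kummer. So if $\cF_\Lambda$ is reducible, then it or its dual has a Kummer quotient. By the K\"unneth formula $H^*_c(\cF_\Lambda\otimes\cL_\chi)$ lies in degree one, where it equals
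$$H^1_c(\cM_\Lambda\otimes\cL_\chi)\otimes H^1_c(\cA_\Lambda\otimes\cL_\chi).$$
The vanishing of $H^2_c$ excludes a Kummer quotient, and \eqref{eq:theta} gives the same for the dual.

In cases S and O$'$ with $\ell=2$ we must also check that $B(x,x)\equiv0\pmod2$ on $W$. The solutions form an invariant subspace of $W/2W$ of codimension at most one, so this follows from irreducibility.

{\bf (ii).} Combine \eqref{eq:theta} with Lemma \ref{lem:perm}.

{\bf (iii).} The K\"unneth formula also shows that the Swan conductor of $\cF_\Lambda$ at $\infty$ is $s$. So among the breaks $\beta_1,\dots,\beta_n$, where $n=\rk\cF$, there are at most $s$ distinct positive values. Choose an integer $\nu$ with $e/2\le\nu<e$ such that $1/\nu$ is not a break. Let $\mathcal K[1]$ be the convolution of $\nu$ copies of $\iota^*\cL_{\bar\psi}[1]$. Then $\iota^*\mathcal K$ is lisse of rank $\nu$, is tame at $0$, and has all breaks $1/\nu$ at $\infty$. The stalk of $\cF_\Lambda[1]*\mathcal K[1]$ at $1$ has Euler characteristic
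$$\chi_c(\cF_\Lambda\otimes\iota^*\mathcal K)=-\sum_{i=1}^n\max(\nu\beta_i,1).$$
On the other hand $\cA_\Lambda[1]*\mathcal K[1]$ has the class of $\cH'[1]$, where $\cH'$ is the reduction of a hypergeometric sheaf with parameters $a>b+\nu$. This sheaf is lisse of rank $a$ and has total Swan conductor $1$. By associativity the same Euler characteristic equals
$$\chi_c(\cM_\Lambda\otimes\iota^*\cH')=-as-\rk\cM=-n.$$
Hence $\nu\beta_i\le1$ for all $i$.
\end{proof}

\section{Construction of admissible sheaves}\label{sec:seed}

Let $c_0$ be a positive multiple of $13!$, and let $\mathbb H$ denote a hyperbolic plane. Let
$$V_0=V_1\perp\mathbb H^{\perp N_0}$$
be a space of dimension $d\ge9$ whose set $\Phi$ of semisimilarities of type $(\sigma,\mu)$ is nonempty. Then $\Phi$ is a coset of the isometry group $I_0$ of $V_0$. Let $\Gamma$ be the finite group generated by $\Phi$. In this section \emph{bounded} means bounded in terms of $|\Gamma|$, $d$ and $c_0$, independently of $p$ and $q$.

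Let $g\in I_0$ permute the $N_0$ planes cyclically. There is $\phi_0\in\Phi$ with $\phi_0g\phi_0^{-1}=g^q$. Indeed, by (F2) some element of $\Phi$ preserves $V_1$ and acts in the same way on each plane, and we compose it with a suitable permutation of the planes.

\begin{lem}\label{lem:approx}
Let $E$ be a function field with constant field $\F_q$. For $v$ in a finite set of places let $A_v$ be an \'etale $E_v$-algebra of degree $m$, and assume that one $A_v$ is a totally ramified field. Then there is a geometric extension $E'/E$ of degree $m$ with $E'\otimes E_v\cong A_v$ for all these $v$. Its genus can be bounded in terms of $m$, the genus of $E$, $\sum\deg v$ and the discriminant exponents of the $A_v$.
\end{lem}

\begin{proof}
Each $A_v$ is defined by a monic integral polynomial whose discriminant has valuation bounded in terms of the data. By Krasner's lemma it suffices to approximate its coefficients to a precision bounded in the same way. By Riemann--Roch this can be done for all $v$ at once, with functions whose degrees are bounded in terms of the data. This bounds the genus. The totally ramified place makes the extension a field and makes it geometric.
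\end{proof}

In the applications the totally ramified field is given by $X^m+zX+z$, where $z$ is a uniformizer. Its discriminant exponent is at most $m$.

Without the bound on the genus, statements like the next lemma are well known; compare \cite{MB}.

\begin{lem}\label{lem:curve}
There are a curve $C/\F_q$ of bounded genus and a lisse sheaf of spaces $\cL$ on a dense open subset of $C$, with stalk $V_0$ and geometric monodromy group $I_0$, such that the following hold.
\begin{enumerate}
\item[(i)] The ramified points of $\cL$ are rational, and their inertia groups are conjugate to $\langle g\rangle$. Their number $R$ is a positive multiple of $d$ and is bounded.
\item[(ii)] For each $\phi\in\Phi$ there are at least five unramified rational points at which the stalk, with its Frobenius, is isometric to $(V_0,\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:approx} to $\F_q(x)$, with a split algebra at $0$ and a totally ramified one at $\infty$. This gives a field $E_0$ of bounded genus with at least $|\Phi|+4$ rational places. Name $|\Phi|+1$ of them $v_*$ and $v_\phi$ ($\phi\in\Phi$). At $v_*$ consider the tame homomorphism from the local Galois group to $\Gamma$ which sends a generator of inertia to $g$ and a Frobenius to $\phi_0$. At $v_\phi$ consider the unramified homomorphism which sends Frobenius to $\phi$. Through the regular representation $\Gamma\le S_m$, $m=|\Gamma|$, these define \'etale algebras of degree $m$.

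At three further places prescribe a totally ramified field, an unramified algebra with factors of degrees $m-1$ and $1$, and the product of a ramified quadratic field with a split algebra. Apply Lemma \ref{lem:approx} again. The Galois closure has bounded genus, by Castelnuovo's inequality. Its group is doubly transitive and has an inertia subgroup generated by a transposition. So both it and its geometric subgroup equal $S_m$. Together with the action on constants, this gives a surjection from the absolute Galois group of $E_0$ onto $S_m\times\widehat\Z$.

Let $E_1$ be the fixed field of the subgroup
$$\{(x,i)\in\Gamma\times\widehat\Z:\ x\in I_0\phi_0^i\}.$$
It has constant field $\F_q$ and bounded genus. The first projection defines an action $\rho$ of its absolute Galois group on $V_0$. The geometric image is $I_0$, and the elements of degree one map into $\Phi$. The prescribed decomposition groups lie in the displayed subgroup. So $v_*$ and the $v_\phi$ lift to rational places of $E_1$, denoted by the same letters, at which $\rho$ is the prescribed homomorphism.

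By Riemann--Hurwitz, the other ramified places of $\rho$ have bounded total degree and bounded discriminant exponents. Apply Lemma \ref{lem:approx} to $E_1$ in degree $d|\Gamma|$, as follows. At $v_*$ and at the $v_\phi$ prescribe split algebras. At every other ramified place prescribe a power of the local field cut out by $\rho$. At one more place of bounded degree, where $\rho$ is unramified, prescribe total ramification. The last condition ensures that the geometric image of $\rho$ does not shrink. The curve $C$ of the resulting field has the required properties, with $R=d|\Gamma|$.
\end{proof}

The next lemma will distinguish symplectic from orthogonal monodromy when $\ell=2$. It rests on a form of the self cup product formula of Poonen and Rains \cite{PR}. A \emph{refinement} of $B$ is a quadratic form with polarization $B$.

\begin{lem}\label{lem:wu}
In case \textup{S} with $\ell=2$, let $\mathcal V$ be a lisse sheaf of spaces on a smooth connected curve $U$ over $\Fb_q$. Assume that each inertia group at infinity preserves some refinement. Then $\pi_1(U)$ preserves a refinement if and only if $x\cup x=0$ for all $x\in H^1_c(U,\mathcal V)$.
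\end{lem}

\begin{proof}
Represent $x$ by a \v Cech cocycle $(x_{ij})$ of the extension by zero of $\mathcal V$, on an \'etale covering of the compactification of $U$. Refining the covering, we may assume that $\mathcal V$ has a refinement $Q_i$ on the part of the $i$-th chart lying over $U$. Write $Q_i+Q_j=B(w_{ij},\cdot)^2$. The class $w\in H^1(U,\mathcal V)$ of $(w_{ij})$ vanishes exactly when a global refinement exists. The coboundary of the cochain $Q_i(x_{ij})$ is
$$Q_j(x_{jk})+Q_i(x_{ij}+x_{jk})+Q_i(x_{ij})=B(w_{ij},x_{jk})^2+B(x_{ij},x_{jk}).$$
Thus $x\cup x=(w\cup x)^2$ in $H^2_c(U,\F_r)=\F_r$. The lemma follows by Poincar\'e duality.
\end{proof}

\begin{prop}\label{prop:seed}
There are bounded positive integers $s$ and $k_0$, with $\gcd(d,s)\mid c_0$, such that the following holds. For every $k\ge k_0$ with $k\equiv1\pmod{c_0}$ there are admissible sheaves $\cM_\phi$ \textup{(}$\phi\in\Phi$\textup{)} with $-\chi_c=s$ and with these properties.
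\begin{enumerate}
\item[(i)] The generic stalk is $V_0^{\perp k}$, and the geometric monodromy group modulo $\ell$ contains $\Omega(V_0)^k$.
\item[(ii)] The action of $\gamma$ on $\cM_\phi^\circ$ is nontrivial and has order at most $N_0k^2$.
\item[(iii)] $\cM_\phi^\circ\cong\mathcal N\perp(V_0,\phi)$, where $\mathcal N$ does not depend on $\phi$, and $(V_0,\phi)$ is geometrically constant with Frobenius $\phi$.
\item[(iv)] In case \textup{S} with $\ell=2$, there is $x\in H^1_c(\cM_\phi)$ with $x\cup x\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $C$ and $\cL$ from Lemma \ref{lem:curve}, and let $g_C$ be the genus. Choose distinct rational points as follows: a ramified point $z_0$, unramified points $z_1,\dots,z_4$, and for each $\phi$ an unramified point $w_\phi$ with Frobenius $\phi$.

The number of ray classes of a given degree modulo $z_0+z_1+z_2$ is at most $q^3(1+\sqrt q)^{2g_C}\le q^{3+6g_C}$. By Weil's bound for ray class characters, every class of degree $D$ contains at least two prime divisors once $D$ is large in terms of $g_C$ alone. Fix such a bounded $D$ with $D+4\equiv1\pmod{c_0}$, and a prime divisor $P$ of degree $D$. Put $k_0=D+4+4c_0$.

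Given $k$, write
$$k=D+2+m_1+m_2,\qquad m_i\ge1,\qquad m_i\equiv1\pmod{c_0},\qquad\gcd(m_1m_2,p\ell)=1.$$
This is possible with one of the values $m_1=1,1+c_0,\dots,1+4c_0$. Indeed, each of $p$ and $\ell$ either divides $c_0$, or exceeds $13$ and excludes at most two of these values.

Choose a function $h_0$ with orders $1,m_1,m_2$ at $z_0,z_1,z_2$ respectively. Put
$$\Delta_\phi=z_0+m_1z_1+m_2z_2+w_\phi+P-m_1z_3-m_2z_4,$$
a divisor of degree $D+2$. Choose a prime $P_\phi\ne P$ in the ray class of $\Delta_\phi-\operatorname{div}h_0$. We get a function $h_\phi$ with divisor $\Delta_\phi-P_\phi$ such that $h_\phi/h_0$ takes the value $1$ at $z_0,z_1,z_2$. It has degree $k$, and it is separable because it has a simple zero. Let $\cM_\phi=(h_{\phi*}j_*\cL)|_{\Gm}$.

The function $h_\phi$ has $D+4$ distinct geometric zeros and as many poles. The fixed space of $g$ has codimension $2(N_0-1)$. By the Euler--Poincar\'e formula on $C$,
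$$s=d\,\bigl(2g_C-2+2(D+4)\bigr)+2(N_0-1)(R-1).$$
This number is bounded and does not depend on $k$ or $\phi$. As $s\equiv-2(N_0-1)\pmod d$, we have $\gcd(d,s)\mid c_0$.

At $0$ and $\infty$ the sheaf $\cM_\phi$ is tame, with inertia of order dividing $N_0m_1m_2$. This number is prime to $2\ell N_1N_2$. The element $\gamma^{m_1m_2}$ acts on the summand $V_0$ belonging to $z_0$ as a conjugate of a generator of $\langle g\rangle$, and acts trivially on the other $k-1$ summands. The geometric monodromy group permutes the summands transitively, and the stabilizer of a summand acts on it through all of $I_0$. The normal closure of $g$ in $I(V_0)$ contains $\Omega(V_0)$. This proves (i) and (ii). The summands are pairwise nonisomorphic irreducible modules for $\Omega(V_0)^k$ over $\Lambda$, so $\cM_\phi$ is admissible.

The sheaf $\cM_\phi^\circ$ is an orthogonal sum indexed by the zeros of $h_\phi$. The point $w_\phi$ contributes $(V_0,\phi)$. The simple zero $P$ contributes the unramified module induced from the stalk at $P$. The contributions of $z_0,z_1,z_2$ are induced along inclusions of tame local Galois groups. These inclusions depend on $h_\phi$ only modulo principal units, so they do not depend on $\phi$. This proves (iii).

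For (iv), let $U\subset h_\phi^{-1}(\Gm)$ be the open set where $\cL$ is lisse. The inertia groups of $\cL$ have odd order, so each preserves a refinement, by averaging. The group $I_0=\Sp(V_0)$ preserves none. Lemma \ref{lem:wu} gives $x\in H^1_c(U,\cL)$ with $x\cup x\ne0$, and the natural map to $H^1_c(\cM_\phi)$ respects cup products.
\end{proof}

\section{The monodromy group: proof of Proposition \ref{prop:key}}\label{sec:mono}

Let $V$ be a space of dimension $n\ge c(r)\,\ord_p(r)$, and let $\alpha$ be induced by a semisimilarity $F$ of type $(\sigma,\mu)$. Here \emph{bounded} means bounded in terms of $r$. A quantity is \emph{large} if it can be made to exceed any bounded quantity by increasing $c(r)$.

\subsection{Choice of parameters}\label{sec:param}

Put $c_0=2\cdot13!\,|K^\times|$, and choose $d\equiv n\pmod{c_0^2}$ with $c_0^2\le d<2c_0^2$. Let $V_0$ be a space of dimension $d$ as in section \ref{sec:seed}, with the same sign as $V$ when the sign is defined. By (F2) the set $\Phi$ is nonempty. The group $\Gamma$ has bounded order, so the integers $s$ and $k_0$ of Proposition \ref{prop:seed} are bounded.

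We want $n=dk+as$ with $k=1+c_0k'\ge k_0$ and $a=c_0a'$. This amounts to
$$dk'+sa'=(n-d)/c_0.$$
The right side is divisible by $c_0$, hence by $\gcd(d,s)$. So there is a solution with $k\ge k_0$ bounded. Replacing $(k',a')$ by $(k'+s,a'-d)$ if necessary, we may assume that the $\ell$-part of $a'$ divides $d$.

Since $\ord_p(\ell)\le\ord_p(r)\log_\ell r$, the ratio $a/\ord_p(\ell)$ is large. Let $e$ be the greatest multiple of $c_0\,\ord_p(\ell)$ not exceeding $a$, and put $b=a-e$. Then \eqref{eq:ab} holds, and $e>a/2$ is large. The integer $\kappa=a/(N_1-1)$ is large, is divisible by $2|K^\times|$, and has bounded $\ell$-part. In particular it is not a power of $\ell$.

Apply Proposition \ref{prop:conv} to the sheaves $\cM_\phi$. We obtain sheaves $\cF_\phi$ of rank $n$, and actions of $\pi$ on spaces $W_\phi=W'_\phi\perp W''_\phi$.

\subsection{The geometric monodromy group}\label{sec:geom}

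Fix $\phi$ and drop it from the notation. Let $G\le I(W)$ be the geometric monodromy group of $\cF/\ell\cF$ on $\Gm$. It acts faithfully and irreducibly on $W_\Lambda$.

Let $\Xi\subset\Lambda$ be the set of primitive $N_1$-th roots of unity, and note that $\zeta\Xi=\Xi$ only for $\zeta=1$. By Lemma \ref{lem:kernel}(iii) and Proposition \ref{prop:conv}(iii), the set of eigenvalues of $\gamma$ on $W'_\Lambda$ is $\Xi$, and all Jordan blocks there have size $\kappa$. On $W''_\Lambda$, which has dimension $dk$, the element $\gamma$ is nontrivial and has bounded order prime to $\ell N_1$. Hence a suitable power $\delta$ of $\gamma$ satisfies
\begin{equation}\label{eq:small}
0<\rk(\delta-1)\le dk.
\end{equation}

\begin{claim}\label{claim:quot}
Let $\bar G$ be a quotient of $G$ satisfying one of the following conditions.
\begin{enumerate}
\item[(i)] It has a faithful representation over $\Lambda$ of dimension less than $e/2$.
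\item[(ii)] It is abelian.
\item[(iii)] The order $\nu$ of $\gamma$ in $\bar G$ is less than $e/2$.
\end{enumerate}
Then $\bar G$ is generated by $\gamma$. In particular it is cyclic of order prime to $p$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:irr}(iii), every representation of $G$ over $\Lambda$ or $\Qb_\ell$ has all breaks at most $2/e$. If its dimension is less than $e/2$, its Swan conductor is less than $1$, so it is tame. This settles (i), and also (ii) by considering characters.

In case (iii), pull the $\bar G$-cover back by $u\mapsto u^\nu$. We get an \'etale cover of $\A^1$ with all breaks less than $1$. A nontrivial irreducible $\Qb_\ell$-representation of its monodromy group would have positive Euler characteristic on $\A^1$. This is impossible, since its $H^0_c$ and $H^2_c$ vanish. So the pullback is trivial.
\end{proof}

\begin{claim}
The $G$-module $W_\Lambda$ is primitive and tensor indecomposable.
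\end{claim}

\begin{proof}
Suppose that $G$ permutes the summands of a direct decomposition of $W_\Lambda$. Consider a $\gamma$-orbit of summands, of length $\ell^i\nu$ with $\ell\nmid\nu$. Their sum is an induced $\langle\gamma\rangle$-module. So its Jordan form is invariant under multiplication by $\nu$-th roots of unity, and all its block sizes are divisible by $\ell^i$. Therefore $\nu$ divides the bounded order of the semisimple part of $\gamma$, and $\ell^i$ divides the bounded $\ell$-part of $\kappa$. Thus $\gamma$ has bounded order on the set of summands.

By Claim \ref{claim:quot}(iii) and irreducibility there is only one $\gamma$-orbit. Now $i=0$, because there are Jordan blocks of size one. Also $\nu=1$, because $\Xi$ must be invariant under the $\nu$-th roots of unity. So $W_\Lambda$ is primitive.

Suppose next that $G$ preserves a decomposition $W_\Lambda=U_1\otimes U_2$. Write $\delta=\delta_1\otimes\delta_2$, where we may assume that $\delta_2$ is not scalar. If $v\in U_2$ is not an eigenvector of $\delta_2$, then $\delta-1$ is injective on $U_1\otimes v$. So $\dim U_1\le dk$. By Claim \ref{claim:quot}(i), $G$ acts on $\mathrm{End}(U_1)$ through a cyclic group, and hence fixes a line in $U_1$. Irreducibility forces $\dim U_1=1$.
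\end{proof}

We use the following asymptotic form of \cite[Theorem 7.1]{GS}.

\begin{prop}[Guralnick--Saxl]\label{prop:gs}
Let $G\le\mathrm{GL}_n(\Lambda)$ be finite, irreducible, primitive and tensor indecomposable. Assume that $G$ contains an element $\delta\ne1$, and that $n$ is sufficiently large in terms of $\rk(\delta-1)$ alone. Then one of the following holds.
\begin{enumerate}
\item[(i)] $G$ has a normal subgroup which is a quasisimple classical group in characteristic $\ell$, acting on its natural module.
\item[(ii)] Up to scalars, $G$ is an alternating or symmetric group acting on its deleted permutation module.
\end{enumerate}
\end{prop}

\begin{claim}\label{claim:omega}
$G$ contains $\Omega(W)$.
\end{claim}

\begin{proof}
Proposition \ref{prop:gs} applies by \eqref{eq:small}. In its case (ii), $\gamma$ is a scalar $\lambda$ times a permutation. The Jordan blocks with eigenvalue other than $\lambda$ are then the same as on the full permutation module, so their sizes are powers of $\ell$. This is impossible, since $|\Xi|\ge2$ and $\kappa$ is not a power of $\ell$.

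So $G$ has a normal subgroup $G_0$ which is a classical group over some $\F_{r'}$, with natural module $W_\Lambda$. Being perfect, $G_0$ lies in $\Omega(W)$. For a classical group $J$ let $\Theta(J)\le\Theta$ be the stabilizer of the isomorphism class of its natural module. Let $\tau$ be the $r'$-th power map. Then $\Theta(G_0)$ is topologically generated by $(\tau,1)$ if $G_0$ is linear, by $(\tau,-1)$ if it is unitary, and by $(\tau,1)$ and $(1,-1)$ if it is symplectic or orthogonal. Clearly $\Theta(\Omega(W))\le\Theta(G_0)$.

Conversely, let $\theta\in\Theta(G_0)$. Since $G_0$ is normal and irreducible, $W_\Lambda^\theta\cong W_\Lambda\otimes\lambda$ for a character $\lambda$ of $G$. Comparing the Jordan blocks of size $\kappa$ gives $\lambda(\gamma)\Xi=\Xi$, so $\lambda(\gamma)=1$. By Claim \ref{claim:quot}(ii), $\lambda=1$. Lemma \ref{lem:irr}(ii) now gives $\cM_\Lambda^\theta\cong\cM_\Lambda$. Restricting to one factor of $\Omega(V_0)^k$, we find that $\theta\in\Theta(\Omega(V_0))=\Theta(\Omega(W))$.

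It follows that $r'=r$, and that $G_0=\Omega(W)$ in cases L and U. In the other cases $G_0$ is symplectic or orthogonal with natural module $W/\ell W$. Its invariant bilinear form is unique up to a scalar, and for $\ell=2$ this form has at most one invariant refinement. So $G_0=\Omega(W)$, unless we are in case S with $\ell=2$ and $G_0$ is orthogonal.

In that case $G$ preserves the unique $G_0$-invariant refinement. By Lemma \ref{lem:wu} the cup product on $H^1_c(\cF)$ is alternating. But the K\"unneth isomorphism $H^1_c(\cF)\cong H^1_c(\cM)\otimes H^1_c(\cA)$ respects cup products. This contradicts Lemma \ref{lem:kernel}(ii) and Proposition \ref{prop:seed}(iv).
\end{proof}

The image of $\bar\pi$ in $I(W)$ is the geometric monodromy group of a Kummer pullback of $\cF/\ell\cF$. It is normal in $G$ with cyclic quotient, so it contains $\Omega(W)$. It is also quasi-$p$, while the abelian group $G/\Omega(W)$ has order prime to $p$ by Claim \ref{claim:quot}(ii). Therefore
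\begin{equation}\label{eq:geom}
\text{the image of $\bar\pi$ in $I(W_\phi)$ is $\Omega(W_\phi)$ for every $\phi\in\Phi$.}
\end{equation}

\subsection{The form and the action of Frobenius}\label{sec:frob}

Let $F_\phi=F'_\phi\oplus F''_\phi$ be the Frobenius at $u=0$, acting on $W_\phi=W'_\phi\perp W''_\phi$. It is a semisimilarity of type $(\sigma,\mu)$.

\begin{claim}\label{claim:negl}
Modulo $\ell$, each $W'_\phi$ has a Lagrangian. These spaces can be identified isometrically with a single space $W'$ so that all the $F'_\phi$ lie in one coset of $\Omega(W')$.
\end{claim}

\begin{proof}
Put $\cA^i=(\gamma^{N_1}-1)^i\cA^\circ$. Frobenius conjugates $\gamma$ to $\gamma^q$. By Lemma \ref{lem:kernel}(iii) the $\cA^i$ are therefore subsheaves over $\F_q$, with $\cA^\kappa=0$ and with free quotients
$$\cA^i/\cA^{i+1}\cong(\cA^0/\cA^1)(i)\qquad(0\le i<\kappa).$$
Since $\gamma$ is an isometry, the form vanishes on $\cA^{\kappa/2}$. So the reduction $Y_\phi$ of $H^1_c(\cM_\phi\otimes\iota^*\cA^{\kappa/2})$ modulo $\ell$ is a Frobenius-stable Lagrangian. It has a filtration whose graded pieces are $Z_\phi(i)$ for $\kappa/2\le i<\kappa$. Here $Z_\phi$ is the reduction of $H^1_c(\cM_\phi\otimes\iota^*(\cA^0/\cA^1))$, which is free of rank $s(N_1-1)$.

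Given $\phi_1,\phi_2$, choose a linear isomorphism $Z_{\phi_1}\cong Z_{\phi_2}$ and use it on every graded piece. Lift it to an isomorphism $Y_{\phi_1}\cong Y_{\phi_2}$, and extend this to an isometry by (F4). Under this identification $F'_{\phi_1}(F'_{\phi_2})^{-1}$ is a linear isometry preserving the Lagrangian and its filtration. It has the same determinant on each of the $\kappa/2$ graded pieces. Since $|K^\times|$ divides $\kappa/2$, its determinant on the Lagrangian is $1$, and (F4) applies. Fixing $\phi_2$ and varying $\phi_1$ proves the claim.
\end{proof}

By Proposition \ref{prop:seed}(iii) and Lemma \ref{lem:kernel}(ii),
$$W''_\phi=H^1_c(\iota^*\mathcal N\otimes\cA)\ \perp\ \bigl(V_0\otimes H^1_c(\cA)\bigr).$$
The first summand and its Frobenius do not depend on $\phi$. The second is $V_0$, with its form scaled by a fixed unit, and Frobenius acts on it by $\phi$. Using Claim \ref{claim:negl} we identify all the $W_\phi/\ell W_\phi$ with one space $W/\ell W$. As $\phi$ runs through the coset $\Phi$ of $I_0$, (F3) shows that
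\begin{equation}\label{eq:cover}
\bigcup_{\phi\in\Phi}\Omega(W)F_\phi\quad\text{contains every semisimilarity of $W/\ell W$ of type $(\sigma,\mu)$.}
\end{equation}

\begin{claim}\label{claim:sign}
In the orthogonal cases with $n$ even, $W$ and $V$ have the same sign.
\end{claim}

\begin{proof}
The sign of $W'$ is $+$ by Claim \ref{claim:negl}. The element $\gamma$ has order prime to $2\ell$ on the stalk $M\cong V_0^{\perp k}$ of $\cM^\circ$. So $M=M^\gamma\perp M_1$, and correspondingly $W''=(M^\gamma\otimes H^1_c(\cA))\perp W_1$. By Proposition \ref{prop:conv}(iii), $\gamma$ has the same characteristic polynomial modulo $\ell$ on $M_1$ and on $W_1$, and this polynomial has no root $\pm1$. By (F1) these two spaces have even dimension and the same sign. Hence $M^\gamma$ has even dimension, and scaling does not change its sign. So $W''$ has the sign of $V_0^{\perp k}$. Since $k$ is odd, this is the sign of $V_0$, and therefore of $V$.
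\end{proof}

By (F1) and Claim \ref{claim:sign} we may identify $V/\ell V$ with $W/\ell W$. In odd orthogonal dimension this may rescale the form and so change the multiplier of $F$. In that case all multipliers are squares, and we multiply $F$ by a scalar to restore the type $(\sigma,\mu)$. This does not change $\alpha$.

By \eqref{eq:cover} there is $\phi$ with $F\in\Omega(W)F_\phi$ modulo $\ell$. Consider the action of $\pi$ on $W_\phi/\ell W_\phi$. By \eqref{eq:geom} it maps $\bar\pi$ onto $\Omega(V)$, and some element of degree one acts as $F$. This proves Proposition \ref{prop:key}.\qed

\subsection{Symplectic groups over prime fields}

\begin{proof}[Proof of Theorem \ref{thm:sp}]
For $\ell=2$ use Theorem \ref{thm:main}. For odd $\ell$ we repeat the construction in case S, with $r=\ell$ and $(\sigma,\mu)=(1,1)$, making two changes. First, we take $c_0=2\cdot13!$. The factor $|K^\times|$ was used only in subsection \ref{sec:frob}, which is not needed here. Second, we write $V_0=\mathbb H^{\perp d/2}$ and replace each of $I_0$, $\Phi$ and $\Gamma$ by the subgroup $Q_8\wr S_{d/2}$ of $\Sp(V_0)$, where $Q_8\le\SL_2(\ell)$ is a quaternion group. This subgroup contains $g$ and a permutation $\phi_0$ with $\phi_0g\phi_0^{-1}=g^q$. Now $|\Gamma|$, $d$ and $c_0$ are absolutely bounded, and hence so is every quantity called bounded above.

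The inclusion of $\Omega(V_0)^k$ in Proposition \ref{prop:seed}(i) is lost. It was used twice. The first use was for the irreducibility of $\cM_\Lambda$. The normal closure of $g$ in $Q_8\wr S_{d/2}$ contains $A_{d/2}$ and the elements $(x,x^{-1},1,\dots,1)$ with $x\in Q_8$. So it is absolutely irreducible on $V_0$, and the same argument applies with this group in place of $\Omega(V_0)$. The second use was to prove $\Theta(G_0)\le\Theta(\Omega(W))$ in Claim \ref{claim:omega}. This is now automatic, since $\Theta(\Sp_n(\ell))=\Theta$.

Thus \eqref{eq:geom} holds as soon as $n\ge c\,\ord_p(\ell)$ for an absolute constant $c$. The type is $(1,1)$, so all of $\pi$ acts on $W$ by isometries, and its image is $\Sp_n(\ell)$.
\end{proof}

\begin{thebibliography}{HOPS18}

\bibitem[Abh57]{Abh57} S. S. Abhyankar, \emph{Coverings of algebraic curves}, Amer. J. Math. 79 (1957), 825--856.

\bibitem[Abh92]{Abh92} S. S. Abhyankar, \emph{Galois theory on the line in nonzero characteristic}, Bull. Amer. Math. Soc. 27 (1992), 68--133.

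\bibitem[Abh01]{Abh01} S. S. Abhyankar, \emph{Resolution of singularities and modular Galois theory}, Bull. Amer. Math. Soc. 38 (2001), 131--169.

\bibitem[BEF21]{BEF} L. Bary-Soroker, A. Entin and A. Fehm, \emph{The minimal ramification problem for rational function fields over finite fields}, arXiv:2106.09126.

\bibitem[Del77]{Del77} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[DR00]{DR} M. Dettweiler and S. Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. 30 (2000), 761--798.

\bibitem[EP22]{EP} A. Entin and N. Pirani, \emph{Abhyankar's affine arithmetic conjecture for the symmetric and alternating groups}, arXiv:2205.03879.

\bibitem[GS03]{GS} R. M. Guralnick and J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra 268 (2003), 519--571.

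\bibitem[HOPS18]{HOPS} D. Harbater, A. Obus, R. Pries and K. Stevenson, \emph{Abhyankar's conjectures in Galois theory: current status and future directions}, Bull. Amer. Math. Soc. 55 (2018), 239--287.

\bibitem[Jut14]{Jut} D. Juteau, \emph{Modular Springer correspondence, decomposition matrices and basic sets}, arXiv:1410.1471.

\bibitem[Kat88]{Kat88} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, Princeton, 1988.

\bibitem[Kat90]{Kat90} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

\bibitem[KaLa85]{KaLa} N. M. Katz and G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).

\bibitem[KT20]{KT} N. M. Katz and P. H. Tiep, \emph{Monodromy groups of certain Kloosterman and hypergeometric sheaves}, arXiv:2005.09051.

\bibitem[KlLi90]{KlLi} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge, 1990.

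\bibitem[MB90]{MB} L. Moret-Bailly, \emph{Extensions de corps globaux \`a ramification et groupe de Galois donn\'es}, C. R. Acad. Sci. Paris 311 (1990), 273--276.

\bibitem[Nor94]{Nor94} M. V. Nori, \emph{Unramified coverings of the affine line in positive characteristic}, in: Algebraic geometry and its applications, Springer, 1994, 209--212.

\bibitem[PG16]{PG} C. Perret-Gentil, \emph{Integral monodromy groups of Kloosterman sheaves}, arXiv:1609.09628.

\bibitem[PR11]{PR} B. Poonen and E. Rains, \emph{Self cup products and the theta characteristic torsor}, Math. Res. Lett. 18 (2011), 1305--1318.

\bibitem[Ray94]{Ray94} M. Raynaud, \emph{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. 116 (1994), 425--462.

\bibitem[V\"ol92]{Vol92} H. V\"olklein, \emph{$\mathrm{GL}_n(q)$ as Galois group over the rationals}, Math. Ann. 293 (1992), 163--176.

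\end{thebibliography}

\end{document}
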